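\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}

\newcommand{\pT}{\mathsf{T}}
\newcommand{\pD}{\mathsf{D}}
\newcommand{\pC}{\mathsf{C}}
\newcommand{\pE}{\mathsf{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title{The Erd\H{o}s--Hajnal conjecture for three colors:\\ a complete characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $3$-edge-colored clique $H$ has the Erd\H{o}s--Hajnal property if, for some $\eps>0$, every $3$-edge-coloring of $K_n$ without a copy of $H$ has a clique on $n^{\eps}$ vertices that misses a color. Erd\H{o}s and Hajnal conjectured that every $H$ has this property, for any number of colors. With three colors this is true for triangles. Hajebi recently disproved the conjecture for three or more colors, and characterized its true instances for four or more colors.

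We characterize the true instances for three colors. They are exactly the cliques obtained by substitution from single edges, the rainbow triangle, and one exceptional coloring of $K_4$ (up to permuting the colors), in which every color class is a path with two edges. Every other $H$ is avoided by a coloring of $K_n$ whose two-colored cliques have at most $2^{(\log n)^{0.99}}$ vertices. Up to permuting the colors, a single coloring serves for all such $H$.
\end{abstract}

\section*{Introduction}

In a random $s$-edge-coloring of $K_n$, the largest clique that misses a color has logarithmic size. Erd\H{o}s and Hajnal \cite{EH} conjectured that such a clique of polynomial size appears as soon as any one colored clique is forbidden. This paper is about the case $s=3$.

The colors are $r,b,y$ (red, blue, yellow), and a \emph{pattern} is a clique on at least two vertices with edges in these colors. Following Axenovich, Snyder, and Weber \cite{ASW}, we write $h_2(c)$ for the size of a largest clique with at most two colors in a coloring $c$. We write $h_2(n,H)$ for the minimum of $h_2(c)$ over the colorings of $K_n$ with no copy of the pattern $H$; copies must preserve each color. We say that $H$ has the \emph{Erd\H{o}s--Hajnal property} if $h_2(n,H)\ge n^{\eps}$ for some $\eps>0$ and all $n$.

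Every triangle has this property. Fox, Grinshpun, and Pach \cite{FGP} found the order of $h_2(n,\pT)$ for the rainbow triangle $\pT$, and the remaining triangles, as well as small families of triangles, were treated in \cite{ASW}. The property is also preserved by \emph{substitution}, in which a vertex of one pattern is replaced by a copy of another and the new vertices inherit its edge colors. So the question is which \emph{prime} patterns have it, where a pattern is prime if it does not arise by substitution from two smaller ones.

Hajebi \cite{H} recently showed that the conjecture is false for every $s\ge3$. For $s\ge 4$ he proved that single edges are the only primes with the property. That answer cannot hold for $s=3$, because of $\pT$. We show that for three colors there is essentially one more prime. We need three patterns.
\begin{itemize}
\item $\pD$ has vertices $w,v_r,v_b,v_y$. The edge $wv_c$ has color $c$, and $v_rv_b$, $v_bv_y$, $v_yv_r$ are blue, yellow, and red, respectively. Exchanging two colors gives its mirror image $\pD'$.
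\item $\pC$ is the coloring of $K_4$ in which each color class is a perfect matching.
\item $\pE$ has vertices $v_1,\dots,v_5$, blue edges $v_1v_2,v_1v_3,v_1v_5,v_2v_5$, yellow edges $v_1v_4,v_2v_3,v_2v_4,v_3v_4$, and red edges $v_3v_5,v_4v_5$.
\end{itemize}

\begin{theorem}\label{thm:main}
For a pattern $H$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H$ has the Erd\H{o}s--Hajnal property for three colors.
\item $H$ is obtained by repeated substitution from single edges, $\pT$, $\pD$, and $\pD'$.
\item No color class of $H$ has an induced four-vertex path, and $H$ contains neither $\pC$ nor a color permutation of $\pE$.
\end{enumerate}
If these conditions fail, then $h_2(n,H)\le 2^{(\log n)^{0.99}}$ for all large $n$.
\end{theorem}

Together with \cite{H}, this decides the conjecture for every pattern and every number $s\ge3$ of colors. The two main ingredients are as follows; see also Table~\ref{tab}.

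\begin{theorem}\label{thm:neg}
For every large $n$ there is a coloring $c$ of $K_n$ with $h_2(c)\le 2^{(\log n)^{0.99}}$ that avoids some color permutation of each pattern violating \textup{(iii)}.
\end{theorem}

\begin{theorem}\label{thm:pos}
The pattern $\pD$ has the Erd\H{o}s--Hajnal property.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
$H$ & $h_2(n,H)$ & Reference\\ \hline\hline
$\pT$ & $\Theta(n^{1/3}\log^2n)$ & \cite{FGP}\\ \hline
$\pD$, $\pD'$ & $n^{\Omega(1)}$ & Theorem \ref{thm:pos}\\ \hline
$K_4$ in two colors, each a four-vertex path & $n^{o(1)}$ & \cite{H}\\ \hline
$K_4$ in three colors, one a four-vertex path & $n^{o(1)}$ & Theorem \ref{thm:neg}\\ \hline
$\pC$, $\pE$ & $n^{o(1)}$ & Theorem \ref{thm:neg}\\ \hline
\end{tabular}
\caption{The patterns that determine the characterization}\label{tab}
\end{table}

Section~\ref{sec:pre} discusses earlier work, collects tools, and deduces Theorem~\ref{thm:main}. Theorem~\ref{thm:neg} is proved in Section~\ref{sec:con} and Theorem~\ref{thm:pos} in Section~\ref{sec:D}. Section~\ref{sec:fin} lists open questions. The Appendix checks that no prime has been overlooked. Logarithms are binary.

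\section{Connections to other results, preliminary results, and definitions}\label{sec:pre}

The counterexamples of Hajebi \cite{H}, which answer questions of Conlon, Fox, and R\"odl \cite{CFR} and of Axenovich and Weber \cite{AW}, use a spare color: one color does not occur in the forbidden prime, so it can be given to every pair that would otherwise cause trouble. The new obstructions in Table~\ref{tab} use all three colors, and our construction has to control every pair. It is self-contained, but it shares with \cite{H} a lexicographic layout and the idea of testing each pair on one of many overlapping sets of coordinates. Its analysis uses a maximization step familiar from spread families \cite{ALWZ}, the Kleitman--Winston method \cite{KW}, and random sampling in the spirit of Alon and R\"odl \cite{AR}.

The proof for $\pT$ rests on Gallai's structure theorem. For $\pD$ we use instead the iterative sparsification method of Nguyen, Scott, and Seymour, and in particular the two-round plan of their proof for the five-vertex path \cite{NSS}.

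The first lemma is the argument of Alon, Pach, and Solymosi \cite{APS}.

\begin{lemma}\label{lem:sub}
If $H_1$ and $H_2$ have the Erd\H{o}s--Hajnal property, then so does the pattern obtained by substituting $H_2$ for a vertex $v$ of $H_1$.
\end{lemma}

\begin{proof}
Let $c$ be a coloring of $K_n$, and let $H_1$ have $k$ vertices. For some $m$ polynomial in $h_2(c)$, every $m$ vertices contain both $H_1$ and $H_2$. Suppose that $n\ge m^{k+1}$. There are at least $\binom nk/\binom mk\ge (n/m)^k$ copies of $H_1$, so some copy of $H_1-v$ has at least $m$ extensions. The extending vertices contain $H_2$.
\end{proof}

\begin{proposition}\label{prop}
A prime pattern on at least three vertices that satisfies \textup{(iii)} is $\pT$, $\pD$, or $\pD'$.
\end{proposition}

The proof is in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Permuting the colors of $H$ does not change $h_2(n,H)$. So Theorem~\ref{thm:neg} gives the last assertion and shows that (i) implies (iii). Condition (iii) passes to subpatterns, so it implies (ii) by Proposition~\ref{prop} and induction. Since $\pD$ contains $\pT$ and all single edges, (ii) implies (i) by Theorem~\ref{thm:pos} and Lemma~\ref{lem:sub}.
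\end{proof}

The remaining tools are needed only in Section~\ref{sec:D}. A nonempty set $S$ is \emph{$x$-sparse} in a color if each of its vertices has fewer than $x|S|$ neighbors of that color in $S$. It is \emph{$x$-sparse} if this holds for some color. We regard a graph as a coloring with two colors. We use the following form of the theorems of R\"odl \cite{R} and Nikiforov \cite{Ni}.

\begin{lemma}\label{lem:rodl}
For every $s$-edge-colored clique $H$ on $k$ vertices and every $x_0>0$ there is $\delta>0$ such that every $s$-edge-coloring of $K_n$ has an $x_0$-sparse set of size at least $\delta n$, or at least $\delta n^k$ copies of $H$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. The multicolor regularity lemma and the theorems of Tur\'an and Ramsey give $\max(k,\lceil 8/x_0\rceil)$ disjoint sets of equal, linear size, pairwise regular in all colors, such that the set of colors of density at least $x_0/8$ is the same for every pair. If this set contains all colors, apply the counting lemma. Otherwise some color has average degree less than $x_0|S|/4$ in the union $S$, and we discard the half of $S$ with the largest degrees.
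\end{proof}

\begin{lemma}[Chudnovsky, Scott, Seymour, and Spirkl \cite{CSSS}; stated in this form in \cite{Ng}]\label{lem:comb}
Let $A,B$ be disjoint nonempty vertex sets in a graph, and let each vertex of $A$ have at most $\Delta>0$ neighbors in $B$. Suppose that more than $20\sqrt{|B|\Delta}$ vertices of $B$ have a neighbor in $A$. Then for some $k\ge1$ there are distinct $a_1,\dots,a_k\in A$ and disjoint $B_1,\dots,B_k\subseteq B$ of size at least $|B|/k^2$ such that $a_i$ is adjacent to all of $B_i$ and to none of $B_j$ for $j\ne i$.
\end{lemma}

\begin{lemma}\label{lem:stuck}
Let $a\ge1$ and $0<\xi<x_0<1$. Suppose that $T$ has an $x_0$-sparse subset of size at least $x_0^a|T|$, but no $\xi$-sparse subset of size at least $\xi^{3a}|T|$. Then there are $x\in(\xi,x_0]$ and an $x$-sparse set $S\subseteq T$ with $|S|\ge x^{2a}|T|$ such that
\begin{equation}\tag{$*$}\label{rich}
\text{no subset of $S$ of size at least $x^a|S|$ is $x^2$-sparse.}
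\end{equation}
\end{lemma}

\begin{proof}
Take the last $x>\xi$ in the sequence $x_0,x_0^2,x_0^4,\dots$ for which there is an $x$-sparse set $S$ of size at least $x^{2a}|T|$. A failure of \eqref{rich} contradicts this choice if $x^2>\xi$, and the hypothesis otherwise.
\end{proof}

A \emph{blockade} is a family of disjoint nonempty sets, called blocks. Its \emph{length} is the number of blocks and its \emph{width} is the smallest size of a block. A \emph{kind} of blockade is given by a condition on pairs of blocks that survives when the blocks are shrunk.

\begin{lemma}\label{lem:compose}
Fix $t$ kinds of blockades, a number $C\ge1$, and an integer $K\ge2$. Suppose that every $T\subseteq S$ with $|T|\ge K^{-tC}|S|$ contains a blockade of one of these kinds with some length $k\in[2,K]$ and width at least $k^{-C}|T|$. Then $S$ contains a blockade of one of these kinds with length $K$ and width at least $K^{-(t+1)C}|S|$.
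\end{lemma}

\begin{proof}
Put $w=K^{-(t+1)C}|S|$. Let $\Phi(T)$ be the product, over the $t$ kinds, of the largest length of a blockade of that kind in $T$ with width at least $w$. We claim that $\Phi(T)\ge (|T|/w)^{1/C}/K$ whenever $|T|\ge w$. This is clear if $|T|<K^Cw$. Otherwise take the blocks $B_1,\dots,B_k$ given by the hypothesis. One factor of $\Phi$ is superadditive over them and the others are monotone. Hence $\Phi(T)\ge\sum_i\Phi(B_i)$, and the claim follows by induction. In particular $\Phi(S)\ge K^t$.
\end{proof}

\section{The construction}\label{sec:con}

Almost all pairs will be red, and in this section an \emph{edge} is a blue or yellow pair. A vertex consists of a word and a labeling of a forest. The first letters in which two words differ select a random rule, which prescribes where the two labelings must agree if the pair is to be an edge. This organizes the edges into complete bipartite graphs that can meet only in restricted ways. Random affine equations destroy the short cycles that run through distinct letters.

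\subsection*{Vertices and edges}

Let $K$ be a large power of $2$, and put
\[
M=K^{77},\quad m=2^M,\quad q=2^{K^{51}},\quad \ell=5K^{26},\quad d=3K^{11},\quad N=K^{24},\quad L=K^{88}.
\]
Thus $q^\ell=m^5$, $q^N=m^{1/K^2}$, and $m^d=2^{3L}$. Fix $\zeta\in\mathbb F_q$ of multiplicative order $3$. Let $\cI$ be the point set of the projective space $PG(4,K^3)$, so $|\cI|\le2K^{12}$. A hyperplane $\pi$ has at most $2K^9$ points, and any four hyperplanes have a common point. Every point lies in a fraction $\theta=|\pi|/|\cI|<K^{-3}$ of the hyperplanes.

We define a rooted forest whose nodes are called \emph{cells}. For each $j\in[d]$ and $i\in\cI$ it has three components, whose cells have \emph{level} $j$. Two of them, $P^b_{ji}$ and $P^y_{ji}$, are paths on $\ell$ cells, rooted at an end. The third, $T_{ji}$, is the complete binary tree with $M$ leaves in which every node has been stretched into a path on $\ell$ cells. By a \emph{leaf} we always mean a leaf of some $T_{ji}$. Number the leaves of $T_{ji}$ from $1$ to $M$, and let $T_{ji}^t$ be the path from the root to leaf $t$. There are fewer than $K^{130}$ cells. A set of cells is \emph{closed} if it contains all ancestors of its members.

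A \emph{letter} is an element of $\{0,1\}^M$. A vertex $x$ consists of letters $p_1(x),\dots,p_d(x)$ and a symbol $x_e\in\mathbb F_q$ for every cell $e$. Let $V$ be the set of all vertices.

A \emph{signature} is a set of at most $N$ pairs consisting of a leaf and a bit. For each cell $e$ we fix a set $\Delta_e$ containing exactly one element from each coset of $\{1,\zeta,\zeta^2\}$ in $\mathbb F_q^*$. Thus $\Delta_e\cap\zeta\Delta_e=\emptyset$. We partition $\Delta_e$ into sets $\Delta_{e,s}$, one for each signature $s$.

A \emph{rule} of level $j$ is a tuple $(c,\pi,t,I,\alpha,\alpha')$ as follows.
\begin{itemize}
\item $c$ is blue or yellow, $\pi$ is a hyperplane, and $t\in[M]$. We write $\bar c$ for the other one of blue and yellow. The \emph{tested} cells are those of level less than $j$ and those of $P^b_{ji}\cup P^y_{ji}$ for $i\in\pi$.
\item $I$ is a closed set of tested cells. For each $i\in\pi$ it contains all of $P^c_{ji}$ but not all of $P^{\bar c}_{ji}$.
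\item Let $\partial I$ be the set of tested cells outside $I$ whose proper ancestors all lie in $I$. We require that $|\partial I|\le N$ and that $I$ has at most $N$ leaves. Finally, $\alpha,\alpha'\in\mathbb F_q^{\partial I}$.
\end{itemize}
Since $\pi$ and $\partial I$ determine $I$, there are at most $q^{3N}$ rules of each level. For every level $j$ and every unordered pair of distinct letters $p,p'$ we fix a rule of level $j$ and a \emph{shift} $\sigma^{pp'}$, which assigns a symbol to each cell of level $j$.

Suppose that the words of $x$ and $x'$ first differ at position $j$. Let $(c,\pi,t,I,\alpha,\alpha')$ and $\sigma$ be the rule and the shift of their $j$-th letters. Then $xx'$ is an edge of color $c$ and \emph{level} $j$ if, possibly after exchanging $x$ and $x'$, the following hold.
\begin{enumerate}[label=(E\arabic*)]
\item The $t$-th bit of $p_j(x)$ is $0$, and the $t$-th bit of $p_j(x')$ is $1$.
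\item $x$ and $x'$ agree on $I$, and their restrictions to $\partial I$ are $\alpha$ and $\alpha'$.
\item $x'_e=\zeta x_e+\sigma_e$ for all $e\in T^t_{ji}$ and $i\in\pi$.
\item For $e\in\partial I$, the sum $\alpha_e+\alpha'_e$ lies in $\Delta_{e,s}$ if $e$ has level less than $j$, and in $\zeta\Delta_{e,s}$ otherwise.
\end{enumerate}
Here $s$, the signature of the edge, pairs each leaf in $I$ with a bit: leaf $t'$ of $T_{j'i}$ is paired with the $t'$-th bit of $p_{j'}(x)=p_{j'}(x')$. All other pairs are red.

By (E2) and (E4), the ends of an edge differ at each cell of $\partial I$. This gives the following.

\medskip\noindent\textbf{Observation.} Let $xx'$ be an edge of level $j$ with set $I$ and signature $s$. Let $e$ be a cell of level less than $j$ such that $x,x'$ agree on all its proper ancestors. If $x_e=x'_e$, then $e\in I$. Otherwise $x_e+x'_e\in\Delta_{e,s}$.

\subsection*{The random choices}

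\begin{claim}\label{cl:diff}
The sets $\Delta_{e,s}$ can be chosen with the following property. Let $J$ be a nonempty set of at most $N$ cells, $s$ a signature, and $\gamma\in\{1,\zeta\}^J$. Consider a distribution on $\mathbb F_q^J$ under which each coordinate takes each value with probability at most $2q^{-1/(2K)}$. Then its support contains $\alpha,\alpha'$ with $\alpha_e+\alpha'_e\in\gamma_e\Delta_{e,s}$ for all $e\in J$.
\end{claim}

\begin{proof}
For every cell and every coset, choose a representative and its signature uniformly and independently. Let $u=4^{K^{49}}$. Call a $u$-tuple of vectors in $\mathbb F_q^J$ \emph{generic} if in each coordinate its $\binom u2$ pairwise sums are nonzero and lie in distinct cosets. There are at most $(2K^{130})^N$ signatures. So the pairs of a generic tuple have the required property independently, each with probability at least $2^{-K^{49}}$. They all fail with probability at most $\exp(-\binom u22^{-K^{49}})$. There are at most $2^{K^{25}}q^{Nu}$ choices of $J,s,\gamma$, and the tuple, so we may assume that every generic tuple contains a suitable pair.

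Now take $u$ independent samples from the given distribution. Genericity excludes at most $3Nu^4$ equations, each of which determines a coordinate of one sample from the other samples. As $6Nu^4q^{-1/(2K)}<1$, the support contains a generic tuple.
\end{proof}

Consider a cyclic sequence of three or four distinct letters in which consecutive letters differ in the bit named by their rule of level $j$. By (E3), each step of the sequence defines an affine bijection on the labelings of the first $\ell$ cells of $T_{ji}$. Call a vertex \emph{bad} if, for some $j$, $i$, and such a sequence, its labeling of these cells is fixed by the composition of the bijections. Any four hyperplanes meet, so
\begin{equation}\label{eq:bad}
\begin{gathered}
\text{every cycle of three or four edges of level $j$ whose vertices}\\
\text{have distinct $j$-th letters contains a bad vertex.}
\end{gathered}
\end{equation}

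\begin{claim}\label{cl:rules}
The rules and shifts can be chosen so that at most $|V|/100$ vertices are bad and the following holds. Let $\rho$ be a rule of level $j$, and let $\cU$ be the set of labelings of the cells that occur in \textup{(E3)} for $\rho$. Let $m^{1/(2K)}\le k\le m$ be an integer, and let $\cB_0,\cB_1$ be disjoint sets of letters of total size at most $k$. If $f,g$ are distributions on $\cB_0\times\cU$ and $\cB_1\times\cU$ with all values at most $k^{-0.9}/|\cU|$, then
\[
\sum_{\substack{p\in\cB_0,\ p'\in\cB_1\\ \{p,p'\}\text{ has rule }\rho}}\ \sum_{u\in\cU}f(p,u)\,g(p',\zeta u+\sigma^{pp'})\ \ge\ \frac1{2q^{3N}|\cU|}.
\]
\end{claim}

\begin{proof}
Choose all rules and shifts uniformly and independently. A given labeling is fixed by a given composition with probability $q^{-\ell}=m^{-5}$. So the expected fraction of bad vertices is at most $2d|\cI|/m=o(1)$.

For an additive character $\chi:\cU\to\{\pm1\}$, consider the $\cB_0\times\cB_1$ matrix whose entry is $\chi(\sigma^{pp'})$ if $\{p,p'\}$ has rule $\rho$, and $0$ otherwise. Let $W_\chi$ be this matrix minus its expectation. For fixed unit vectors $v,v'$, Hoeffding's inequality gives $\Pr(|v^{\top}W_\chi v'|>3\sqrt{kM})\le2e^{-4.5kM}$. The norm of $W_\chi$ is at most twice the maximum of $|v^\top W_\chi v'|$ over $\frac14$-nets of the two spheres, which give at most $9^k$ pairs. For each $k$ there are at most $2^{2kM}$ choices of $j,\rho,\chi,\cB_0,\cB_1,v,v'$. So with probability $1-o(1)$ we always have $\|W_\chi\|\le6\sqrt{kM}\le k^{0.6}$.

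Put $\hat f_p(\chi)=\sum_uf(p,u)\chi(\zeta u)$ and $\hat g_{p'}(\chi)=\sum_ug(p',u)\chi(u)$. By Fourier inversion, $|\cU|$ times our sum equals
\[
\frac1{\text{number of rules of level }j}+\sum_\chi\sum_{p,p'}W_\chi(p,p')\hat f_p(\chi)\hat g_{p'}(\chi).
\]
By Parseval's identity, $\sum_{p,\chi}\hat f_p(\chi)^2=|\cU|\sum f^2\le k^{-0.9}$, and likewise for $g$. So the second term is at most $k^{-0.3}\le q^{-3N}/2$ in absolute value.
\end{proof}

\subsection*{Avoided patterns}

In the next three claims we consider only vertices that are not bad.

\begin{claim}\label{cl:rect}
The edges can be partitioned into monochromatic complete bipartite graphs, called rectangles, such that
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item every triangle of edges has two edges in the same rectangle;
\item if a vertex outside a rectangle has edges to both of its sides, then it is joined to all vertices of the rectangle in one color.
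\end{enumerate}
\end{claim}

\begin{proof}
Fix the first $j-1$ letters and a pair of $j$-th letters. If there are any edges with these data, they form vertex-disjoint complete bipartite graphs, one for each labeling of $I$ and of the cells in (E3) at the end $x$. These are the rectangles. A side of a rectangle of level $j$ consists of all vertices with prescribed first $j$ letters and prescribed symbols on a closed set of cells of level at most $j$.

Consider the first position at which the three words of a triangle are not all equal. By \eqref{eq:bad}, two of them have the same letter there. The two edges at the remaining vertex lie in one rectangle. This proves (R1).

Let $xx'$ be an edge of a rectangle $R$ of level $j$, and let $v\notin V(R)$ have edges to $x$ and $x'$. Let $j'\le j$ be the first position at which the three words are not all equal. If $j'=j$, then the previous paragraph puts $v$ in $R$. So $j'<j$, and $x,x'$ lie in one side $F$ of a rectangle of level $j'$ that has $v$ on its other side. The vertices $x,x'$ agree on the closed set of cells that defines $F$. By the Observation, this set is contained in the set $I$ of $R$. All vertices of $R$ agree on $I$ and on the first $j'$ letters, so they all lie in $F$.
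\end{proof}

\begin{claim}\label{cl:PE}
There is no copy of $\pE$, and no induced yellow path $v_1v_2v_3v_4$ spans at most one red pair.
\end{claim}

\begin{proof}
In a copy of $\pE$, (R1) gives a blue rectangle with $v_1$ on one side and $v_2,v_3$ on the other. The vertex $v_5$ is blue to $v_1,v_2$ and red to $v_3$, so it belongs to the rectangle by (R2). The vertex $v_4$ is yellow to $v_1$ and $v_2$, so it belongs to neither side. Now (R2) makes $v_4v_5$ yellow, a contradiction.

Consider such a yellow path. If $v_1v_3$ and $v_2v_4$ are blue, then (R1) puts all three edges of the path in one rectangle, and $v_1v_4$ is yellow. Otherwise we may assume that $v_1v_3$ is red and $v_1v_4,v_2v_4$ are blue. Then some blue rectangle has $v_4$ on one side and $v_1,v_2$ on the other. The vertex $v_3$ is yellow to $v_2$ and $v_4$, so it is outside this rectangle, and $v_1v_3$ is yellow by (R2). Both cases are contradictions.
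\end{proof}

\begin{claim}\label{cl:C}
There is no copy of $\pC$.
\end{claim}

\begin{proof}
Suppose that $v_1v_2v_3v_4$ is a cycle with alternately blue and yellow edges and red diagonals. Let $j$ be the first position at which the four words are not all equal. Two opposite vertices cannot have the same $j$-th letter, since a vertex with a different letter would be joined to both in the same color. By \eqref{eq:bad}, the four letters are not all distinct. Up to symmetry two cases remain.

\emph{Case 1: only $v_3$ and $v_4$ have the same $j$-th letter.} The edges $v_4v_1,v_1v_2,v_2v_3$ have level $j$. Let $i$ be a common point of their hyperplanes, and let $c$ be the color of $v_1v_2$. On $P^{\bar c}_{ji}$, the vertex $v_4$ agrees with $v_1$, and $v_3$ agrees with $v_2$. The vertices $v_1,v_2$ differ on this path, and at the first cell $e$ where they differ their sum lies in $\zeta\Delta_e$. So the same is true of $v_3,v_4$. Since $v_3v_4$ has level greater than $j$, this contradicts the Observation.

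\emph{Case 2: $v_1,v_4$ have one $j$-th letter and $v_2,v_3$ have another.} Then $v_1v_2$ and $v_4v_3$ have the same rule $(c,\pi,t,I,\alpha,\alpha')$ and the same shift. We may assume that $v_1,v_4$ play the role of $x$. The edges $v_1v_4$ and $v_2v_3$ have levels greater than $j$.

Fix $i\in\pi$. On $T^t_{ji}$ we have $v_2+v_3=\zeta(v_1+v_4)$. If these sums were nonzero somewhere, then at the first such cell $e$ both would lie in $\Delta_e$, which is impossible. So both vanish on $T^t_{ji}$. By the Observation, leaf $t$ of $T_{ji}$ occurs in the signatures of both $v_1v_4$ and $v_2v_3$, and by (E1) it occurs with different bits. Thus the two signatures are different.

On $I$ we have $v_1+v_4=v_2+v_3$. A first nonzero value along a path from a root would lie in $\Delta_{e,s}$ for both signatures $s$. Hence $v_1$ and $v_4$ agree on $I$. They also agree on $\partial I$ and on every $T^t_{ji}$ with $i\in\pi$. So $v_4v_2$ is an edge, a contradiction.
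\end{proof}

\subsection*{Two-colored cliques}

\begin{claim}\label{cl:dense}
Let $c$ be blue or yellow, and let $S\subseteq V$ with $|S|\ge2^{-L}|V|$. Two independent uniform vertices of $S$ form an edge of color $c$ with probability at least $2^{-9K^{87}}$.
\end{claim}

\begin{proof}
Put $\eps=1/K$. Let $\mu$ and $\lambda$ be the uniform distributions on $S$ and on $V$. We condition $\mu$ repeatedly until Claims \ref{cl:diff} and \ref{cl:rules} apply.

\emph{Step 1: the level.} For $j\in[d+1]$, let $X$ denote the restriction of a vertex to the cells of level less than $j$. Consider the sets $Z$ defined by prescribing the first $j-1$ letters and requiring $X\in A$, where $A$ is any nonempty set of labelings. Let $I_0$ be a closed set of cells of level less than $j$ on which all members of $A$ agree. Choose $j,Z,I_0$ to maximize
\[
\mu(Z)\,\lambda(Z)^{-\eps}\,q^{\eps|I_0|}.
\]
The choice $Z=V$ gives the value $1$, and $\lambda(Z)\le m^{-(j-1)}q^{-|I_0|}$. Thus $1\le\mu(Z)\lambda(Z)^{-2\eps}\le2^L\lambda(Z)^{1/2}$. It follows that $\lambda(Z)\ge 2^{-2L}$ and
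\[
\mu(Z)\ge2^{-4K^{87}},\qquad j\le d,\qquad |I_0|\log q\le2L .
\]
Let $\nu=\mu(\,\cdot\mid Z)$. Let $p$ denote the $j$-th letter, and let $Y\in\Lambda$ denote the labeling of the cells of level $j$. Maximality has two consequences.
\begin{enumerate}[label=(M\arabic*)]
\item If $I'\supseteq I_0$ is a closed set of cells of level less than $j$, then each labeling of $I'$ has $\nu$-probability at most $q^{-\eps|I'\setminus I_0|}$.
\item For each letter $p^*$ and each $A'\subseteq A\times\Lambda$ we have $\nu(p=p^*,\,(X,Y)\in A')\le\big(|A'|/(m|A||\Lambda|)\big)^\eps$.
\end{enumerate}

\emph{Step 2: the hyperplane.} Discard the triples $(p,X,Y)$ of probability more than $(4m)^K/(m|A||\Lambda|)$. By (M2), they have total probability at most $1/(4m)$ for each letter. Discard also the letters of probability less than $1/(4m)$. At least half of the probability remains. Grouping the letters dyadically by their $\nu$-probabilities, we find a set $\cB$ of $k$ letters, each of probability at most $2/k$, such that the remaining triples with $p\in\cB$ have probability at least $1/(4M)$. Let $\nu_1$ be $\nu$ conditioned on these triples. By (M2), $k\ge m^\eps/(4M)\ge m^{1/(2K)}$.

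Under $\nu_1$ the conditional entropy of $Y$ given $(p,X)$ is at least $\log|\Lambda|-2KM$. For a hyperplane $\pi$, let $Y_\pi\in\Lambda_\pi$ be the part of $Y$ on the components indexed by points of $\pi$. By Shearer's inequality \cite{CFGS}, for some $\pi$ the conditional entropy of $Y_\pi$ given $(p,X)$ is at least
\[
\theta(\log|\Lambda|-2KM)\ge\log|\Lambda_\pi|-2M/K^2.
\]
So $\log\big(|\Lambda_\pi|\,\nu_1(Y_\pi\mid p,X)\big)$ has mean at most $2M/K^2$. Its negative part has mean at most $1$, so it is at most $4M/K^2+2$ with probability at least $1/2$. Conditioning on this event gives a distribution $\nu_2$ with
\begin{equation}\label{eq:flat}
\nu_2(p,X,Y_\pi)\le R\,\nu(p,X)/|\Lambda_\pi|,\qquad\text{where } R=m^{5/K^2}.
\end{equation}

\emph{Step 3: the set $I$.} Let $\nu_3$ be $\nu_2$ conditioned on the most likely labeling of $\bigcup_{i\in\pi}P^c_{ji}$. Then \eqref{eq:flat} holds for $\nu_3$ when these cells are omitted from $Y_\pi$ and $\Lambda_\pi$. Among the other tested cells, choose a closed set $I_1\supseteq I_0$ and a labeling of it so as to maximize its $\nu_3$-probability times $q^{\eps|I_1\setminus I_0|/2}$. The maximum is at least $1$. By (M1) and \eqref{eq:flat}, the probability is at most $Rq^{-\eps|I_1\setminus I_0|}$. Hence $q^{\eps|I_1\setminus I_0|/2}\le R$, and the probability is at least $1/R$. In particular $|I_1\setminus I_0|<\ell$.

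Let $\nu_4$ be $\nu_3$ conditioned on this labeling, and put $I=I_1\cup\bigcup_{i\in\pi}P^c_{ji}$. This set contains no whole path $P^{\bar c}_{ji}$. The leaves and branching cells in $I$ are ends of disjoint paths on $\ell$ cells of $I_1$, so there are at most $|I_1|/\ell\le K^{11}$ of them. Therefore $|\partial I|\le3d|\cI|+K^{11}\le N$, and $I$ may be used in a rule. By maximality, each cell of $\partial I$ takes each value with $\nu_4$-probability at most $q^{-\eps/2}$.

\emph{Step 4: the rest of the rule.} The labelings of $\partial I$ of $\nu_4$-probability at least $q^{-N}/2$ carry at least half of $\nu_4$. The signature is already determined by $I$ and the first $j-1$ letters. So Claim~\ref{cl:diff} gives two of these labelings, $\alpha$ and $\alpha'$, that satisfy (E4).

Draw $x$ and $x'$ independently from $\nu_4$ conditioned on $\alpha$ and on $\alpha'$. Each letter now has probability at most $4q^NR^2/k\le1/2$, so $p_j(x)\ne p_j(x')$ with probability at least $1/2$. After exchanging $\alpha$ and $\alpha'$ if necessary, there is a $t$ for which (E1) holds with probability at least $1/(4M)$. Condition on (E1) as well; $x$ and $x'$ remain independent.

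We now have a rule $\rho=(c,\pi,t,I,\alpha,\alpha')$. Let $f$ and $g$ be the distributions of the $j$-th letter and the symbols in (E3), for $x$ and $x'$ respectively. They are supported on disjoint subsets of $\cB$, and their values are at most $16Mq^NR^2/(k|\cU|)\le k^{-0.9}/|\cU|$. By Claim~\ref{cl:rules}, $xx'$ is an edge of color $c$ with probability at least $1/(2q^{3N}|\cU|)$. Each of $x,x'$ is distributed as $\mu$ conditioned on an event of probability at least
\[
2^{-4K^{87}}\cdot\frac1{8M}\cdot q^{-\ell|\pi|}\cdot\frac1R\cdot\frac{q^{-N}}2\cdot\frac1{4M}=2^{-4K^{87}-O(K^{86})}.
\]
Since $\log|\cU|=O(K^{86}\log K)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Let $K$ be the least power of $2$ with $2^L\ge16n$, and put $u=L2^{9K^{87}}$. Let $A\subseteq V$ span no edge of color $c$, where $c$ is blue or yellow. Start with $S=V$. While $|S|\ge2^{-L}|V|$, take a vertex $v$ of largest $c$-degree in $S$, breaking ties by a fixed order, and delete it. If $v\in A$, record $v$ and also delete its $c$-neighbors. By Claim~\ref{cl:dense}, at most $u$ vertices are recorded. They determine the final set $S$, which contains the rest of $A$.

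Sample $2n$ independent uniform vertices. With probability more than $1/2$ they are distinct and at least $n$ of them are not bad. If $u+uL$ of them span no edge of color $c$, then some $uL$ samples lie in the final set determined by at most $u$ other samples. This has probability at most $(2n+1)^u(2n2^{-L})^{uL}\le2^{-2uL}$. So there are $n$ vertices, none bad, among which every set missing blue or missing yellow has size less than $u(L+1)$. By \eqref{eq:bad}, the words in a set missing red are distinct and branch at most two ways at each position, so such a set has size at most $2^d$. As $K=O((\log n)^{1/88})$ and $87/88<0.99$, the bound on $h_2$ follows.

If a color class of $H$ has an induced four-vertex path, we can permute the colors so that the path is yellow and spans at most one red pair. So Claims \ref{cl:PE} and \ref{cl:C} show that the coloring avoids a color permutation of every pattern violating (iii).
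\end{proof}

\section{Forbidding $\pD$}\label{sec:D}

The notation of Section~\ref{sec:con} is no longer in use. All three-colorings in this section avoid $\pD$. The rotation $r\to b\to y\to r$ preserves $\pD$, so we may rotate the colors freely. We use the absence of $\pD$ in three forms, in which $u,z$ are vertices outside a set $A$.
\begin{enumerate}[label=(D\arabic*)]
\item If $u$ is yellow to all of $A$ and red to $z$, then no blue edge in $A$ joins a blue neighbor of $z$ to a red neighbor of $z$.
\item If $u$ is blue to all of $A$ and yellow to $z$, then no red edge in $A$ joins a red neighbor of $z$ to a yellow neighbor of $z$.
\item If $u$ is red to all of $A$ and blue to $z$, then no yellow edge in $A$ joins a yellow neighbor of $z$ to a blue neighbor of $z$.
\end{enumerate}

A blockade is \emph{pure} if between any two blocks all edges have the same color. We reach pure blockades through three weaker kinds.
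\begin{itemize}
\item A blockade in a graph is \emph{crossed} if for every ordered pair of blocks $A,A'$ some vertex outside $A\cup A'$ is adjacent to all of $A$ and to none of $A'$.
\item A blockade is \emph{red/blue-separated} if no vertex of a block has both a red and a blue neighbor in any one other block. The same term is used for other pairs of colors.
\item A blockade is \emph{rigid} if no vertex of a block is red to one end and yellow to the other end of a red edge inside another block.
\end{itemize}
Below, $C_1,C_2,C_3$ are absolute integer constants, each large in terms of the previous ones.

\subsection{Crossed, separated, and rigid blockades}

\begin{lemma}\label{lem:cross}
Let $K\ge C_1$ be an integer. Every graph on a nonempty set $S$ has a $1/K$-sparse set \textup{(}in the graph or its complement\textup{)} of size at least $K^{-C_1}|S|$, or a crossed blockade of length $K$ and width at least $K^{-C_1}|S|$.
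\end{lemma}

\begin{proof}
Suppose that there is no such sparse set. By Lemma~\ref{lem:compose}, it suffices to find a constant $C$, independent of $C_1$, such that each $T\subseteq S$ with $|T|\ge K^{-C}|S|$ has a crossed blockade of some length $k\in[2,K]$ and width at least $k^{-C}|T|$.

Apply Lemma~\ref{lem:rodl} to $T$, with $x_0=2^{-10}$ and the graph consisting of two disjoint edges. If there are $\delta|T|^4$ induced copies, then for some $u,u'$ the sets $N(u)\setminus N[u']$ and $N(u')\setminus N[u]$ each have at least $\delta|T|$ vertices in $T$. This gives the blockade with $k=2$.

Otherwise Lemma~\ref{lem:stuck}, with $\xi=1/K$ and a suitable constant $a$, gives an $x$-sparse set $S'$ satisfying \eqref{rich}. Being crossed is invariant under complementation, so assume that all degrees in $S'$ are less than $x|S'|$. By \eqref{rich}, at least half of the vertices of $S'$ have degree at least $x^2|S'|/2$ in $S'$. In particular $x|S'|>1$.

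Choose $k=\lceil x^{-1/4}\rceil$ of these vertices $u_1,\dots,u_k$ independently at random. A fixed vertex of $S'$ lies in $N[u_j]$ with probability at most $4x$, and $4k^2x\le1/2$. So there is a choice for which every $N(u_i)\cap S'$ has at least half of its vertices outside $\bigcup_{j\ne i}N[u_j]$. These parts form a crossed blockade of width at least $x^{2a+2}|T|/4$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $K\ge C_2$ be an integer, and let $T$ be a nonempty set with no $1/K$-sparse subset of size at least $K^{-C_2}|T|$. After a rotation of the colors, both of the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T$ contains a red/blue-separated blockade of some length $k\in[2,K]$ and width at least $k^{-C_2}|T|$.
\item For every integer $J\ge K$, the set $T$ contains a blockade of some length $k\ge2$ and width at least $k^{-C_2}|T|$ such that either it is rigid and $k\le J$, or it has at most $|T|^2/J$ blue edges between any two blocks and $k\le K$.
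\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemmas \ref{lem:rodl} and \ref{lem:stuck} with $\xi=1/K$, a small constant $x_0$, and a large constant $a\ge10$. We obtain $x\in(1/K,x_0]$ and a set $S$ satisfying \eqref{rich}, which we may assume is $x$-sparse in blue. Put $k_0=\lfloor x^{-1/(100C_1)}\rfloor$. We take $x_0$ so small that $k_0\ge\max(C_1,10^4)$. As $|S|\ge x^{2a}|T|$, it is enough to find blockades of length $k\ge\lfloor k_0/8\rfloor$ and width at least $x^8|S|/k^2$. Apply Lemma~\ref{lem:cross}, with parameter $k_0$, to the yellow graph on $S$.

\emph{Case 1: some $S'\subseteq S$ with $|S'|\ge x^{1/100}|S|$ is $1/k_0$-sparse in the yellow graph or in its complement.} Suppose first that it is sparse in yellow. Then each vertex of $S'$ has at most $2|S'|/k_0$ non-red neighbors in $S'$. By two applications of \eqref{rich}, every subset containing at least half of $S'$ contains vertices $u,u'$ and a set $Y$ of size at least $x^5|S|$ such that $u$ is yellow to $\{u'\}\cup Y$ and $u'$ is blue to $Y$. By (D1), a vertex that is red to both $u$ and $u'$ has no blue neighbor in $Y$.

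Keep $Y$ as a block, delete the at most $4|S'|/k_0$ vertices that are not red to both $u$ and $u'$, and repeat. We obtain $\lfloor k_0/8\rfloor$ blocks with no blue edges between them. If $S'$ is sparse in the complement of yellow, the same argument with rotated colors gives blocks with no red edges between them. Either blockade satisfies both (a) and (b).

\emph{Case 2: the yellow graph has a crossed blockade $A_1,\dots,A_{k_0}$ of width at least $x^{1/100}|S|$.} Delete from the blocks all blue neighbors of the at most $k_0^2$ witnessing vertices. Then $|A_i|\ge2x^{1/4}|S|$, and the conclusion of (D1) holds for $A_i$ and each $z\in A_j$ with $j\ne i$.

By three applications of \eqref{rich}, every subset containing at least half of $A_i$ contains vertices $u_1,u_2,u_3$ and a set $Q$ of size at least $x^7|S|$ such that
\[
u_1\text{ is blue to }\{u_2,u_3\}\cup Q,\qquad u_2\text{ is red to }\{u_3\}\cup Q,\qquad u_3\text{ is blue to }Q.
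\]
Call $u_1,u_2,u_3$ the \emph{anchors} of $Q$. Suppose that $z\in A_j$ is blue to no anchor but has a blue neighbor in $Q$. By (D1), $z$ is yellow to $u_1$ and $u_3$. Now apply (D2) with $u=u_1$. The red edge $u_2u_3$ shows that $z$ is yellow to $u_2$, and the red edges from $u_2$ show that $z$ has no red neighbor in $Q$.

Cover at least half of each $A_i$ by disjoint sets $Q$ of this form. Independently for each $i$, choose one of them, $Q_i$, with probability proportional to its size. A fixed vertex of $S$ is blue to an expected fraction at most $x^{3/4}$ of $Q_j$. Over all $i\ne j$, add up the blue density between $Q_i$ and $Q_j$ and the fraction of $Q_j$ that is blue to an anchor of $Q_i$. For some choice the total is at most $4k_0^2x^{3/4}\le k_0^{-10}$.

Delete from $Q_j$ each vertex that, for some $i\ne j$, is blue to an anchor of $Q_i$ or to more than $k_0^{-4}|Q_i|$ vertices of $Q_i$. Each block keeps at least half of its vertices, and we keep the names $Q_i$. The blockade is now red/blue-separated, which proves (a). Moreover, each of its vertices has at most $2k_0^{-4}|Q_j|$ blue neighbors in any other block $Q_j$.

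For (b), let $B_{ij}$ be the set of vertices in $Q_j$ with at least $|Q_i|/J$ blue neighbors in $Q_i$. If $|B_{ij}|\le|Q_j|/(2k_0)$ for all $i\ne j$, we delete these sets and obtain the second alternative. Otherwise let $B=B_{ij}$ be larger than this. By random sampling, some set $A$ of at most $J$ vertices of $Q_i$ has blue edges to at least half of $B$.

Apply Lemma~\ref{lem:comb} to the blue graph, with $\Delta=4k_0^{-3}|B|$. It gives $a_1,\dots,a_k$ and $B_1,\dots,B_k$, where $k\le J$, and $k\ge k_0$ because $|B|/k^2\le\Delta$. By separation there is no red edge between $B$ and $Q_i$. So $a_s$ is blue to $B_s$ and yellow to all other $B_t$. By (D2), the blockade $B_1,\dots,B_k$ is rigid.
\end{proof}

\subsection{Pure blockades}

\begin{lemma}\label{lem:pure}
Let $K\ge C_3$ be an integer. Every nonempty set $S$ contains a $1/K$-sparse set of size at least $K^{-C_3}|S|$, or a pure blockade of length $K$ and width at least $K^{-C_3}|S|$.
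\end{lemma}

\begin{proof}
Write $C=C_2$, and put $K_2=K^4$, $J=K_2^{8C+1}$, and $K_1=J^{5C}$. Suppose that there is no such sparse set. Every set below has size at least $K^{-C'}|S|$, where $C'$ depends only on $C$. So for large $C_3$ none of them is $1/K$-sparse, and Lemma~\ref{lem:local} applies to each.

\emph{Step 1: two conditions at once.} By Lemma~\ref{lem:local}(a) and Lemma~\ref{lem:compose}, there is a blockade of length $K_1$ and width at least $K_1^{-4C}|S|$ that is separated for some pair of colors. Rotate the colors so that it is red/blue-separated. Make its blocks equal in size, and let $U$ be their union.

Apply Lemma~\ref{lem:local} to each $T\subseteq U$ with $|T|\ge K_2^{-3C}|U|$. If no rotation is needed, use (b), and otherwise use (a). A yellow/red-separated blockade is rigid, so we always obtain one of three kinds: rigid, blue/yellow-separated, or with at most $|U|^2/J$ blue edges between any two blocks. If one of these blockades is longer than $K_2$, then it is rigid and has width at least $J^{-2C}|U|$. Otherwise Lemma~\ref{lem:compose} gives a blockade of one of the three kinds with length $K_2$ and width at least $K_2^{-4C}|U|$.

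The third kind is impossible here. Indeed, make the blocks of equal size $w\ge K_2^{-4C}|U|$. Their union then has average blue degree at most $2w$, so half of it is $1/K$-sparse. Thus $U$ has a rigid or blue/yellow-separated blockade of length $K_2$ and width at least $J^{-2C}|U|$.

Any $K_2$ of the old blocks cover at most half of a new block. So we can greedily assign distinct old blocks to the new ones in such a way that each contains a fraction at least $1/(2K_1)$ of its new block. The intersections form a blockade of length $K_2$ that is red/blue-separated, and also rigid or blue/yellow-separated.

\emph{Step 2: one color.} Shrink each block to a vertex of largest red degree together with its red neighbors. This loses a factor at most $K$, and the blocks become connected in red. Let $z$ be a vertex of one block and $Z$ another block. In the rigid case, if $z$ has a red neighbor in $Z$, then it has no blue one, and by connectivity it is red to all of $Z$. In the other case, if $z$ has a blue neighbor in $Z$, then it is blue to all of $Z$. After a rotation we may therefore assume that between any two blocks either all edges are red or none is.

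\emph{Step 3: all colors.} Shrink the blocks again so that they are connected in yellow. Say that $z$ is \emph{mixed} on another block if it has both blue and yellow neighbors there. By (D3), two blocks on which $z$ is mixed cannot be joined in red. Hence $z$ is mixed on fewer than $K$ blocks, since equal parts of $K$ such blocks would form a $1/K$-sparse set.

Choose $K$ of the $K^4$ blocks at random. In a chosen block, the expected fraction of vertices that are mixed on another chosen block is at most $K^{-2}$. So for some choice we can delete all these vertices and keep at least half of each block. Every remaining vertex sees each other block in a single color, so the blockade is pure.
\end{proof}

\subsection{Large two-colored cliques}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Let $\Pi(S)$ be the product, over the three colors, of the size of a largest subset of $S$ missing that color. If some color does not occur between the blocks $Z_1,\dots,Z_k$, then $\Pi(\bigcup_i Z_i)\ge\sum_i\Pi(Z_i)$.

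Put $x_0=\min(10^{-4},1/C_3)$. Choose $a\ge7C_3+2$ so that the constant $\delta$ given by Lemma~\ref{lem:rodl} for $\pD$ is at least $x_0^a$. Choose $0<\tau\le1/(12a)$ with $x_0^{-6a\tau}\le4$. We show that $\Pi(V)\ge n^\tau$ for every coloring on an $n$-element set $V$ that avoids $\pD$. This gives $h_2(n,\pD)\ge n^{\tau/3}$.

Take a smallest counterexample. Then $n\ge2$, so $\Pi(V)\ge4$, and hence $\xi=n^{-1/(6a)}<x_0$. A $\xi$-sparse set of size at least $\xi^{3a}n=\sqrt n$ would greedily give $1/(2\xi)\ge n^\tau$ vertices missing a color. So Lemma~\ref{lem:stuck} gives $x\le x_0$ and a set $S$ with $|S|\ge x^{2a}n$ that satisfies \eqref{rich}. We may assume that $S$ is $x$-sparse in blue.

We claim that every $T\subseteq S$ with $|T|\ge|S|/2$ contains a set $Z$ with $|Z|\ge x^a|S|$ such that $Z$ and its blue neighbors make up at most $3x|S|$ vertices of $S$.

Put $K=\lceil x^{-6}\rceil$. By Lemma~\ref{lem:pure} and \eqref{rich}, $T$ contains a pure blockade of $K$ equal blocks, of size between $x^a|S|$ and $x|S|$. By \eqref{rich}, among any $t\ge2x^{-2}$ blocks, and for each color, some block is joined in that color to at least $x^2t/2$ of the others. Applying this twice, we see that any $4x^{-4}$ or more blocks contain every non-rainbow triangle of blocks.

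Let $z\in S$ lie outside the blocks. Suppose that it has both a blue and a red neighbor in each of at least $4x^{-4}$ blocks. Take three of these, $Z_1,Z_2,Z_3$, with $Z_1Z_2$ blue and $Z_1Z_3$, $Z_2Z_3$ yellow. A blue neighbor of $z$ in $Z_1$ and red neighbors in $Z_2$ and $Z_3$ contradict (D1). Suppose instead that $z$ has both a blue and a yellow neighbor in each of at least $4x^{-4}$ blocks. Take three of these with $Z_1Z_2$ yellow and $Z_1Z_3$, $Z_2Z_3$ red. A yellow neighbor of $z$ in $Z_1$ and blue neighbors in $Z_2$ and $Z_3$ contradict (D3).

So each such $z$ has both blue and non-blue neighbors in fewer than $8x^{-4}$ blocks. By averaging and purity, there is a block $Z$ such that at most $8x^2|S|\le x|S|$ vertices of $S\setminus Z$ have both blue and non-blue neighbors in $Z$. Since $S$ is sparse in blue, at most $x|S|$ vertices of $S$ are blue to all of $Z$. This proves the claim.

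Apply the claim $k=\lfloor1/(6x)\rfloor\ge x^{-1/2}$ times, each time removing $Z$ and its blue neighbors. We obtain $k$ blocks of size at least $x^{3a}n$ with no blue edges between them. By minimality,
\[
\Pi(V)\ge x^{-1/2}(x^{3a}n)^\tau\ge n^\tau,
\]
a contradiction.
\end{proof}

\section{Final Remarks}\label{sec:fin}

Theorem~\ref{thm:main} settles the qualitative question for a single pattern, but we have not tried to optimize its exponents. The exponent that our proof gives for $\pD$ is very small. Since $\pD$ contains $\pT$, it might be compared with the exact result of \cite{FGP}. What is the order of $h_2(n,\pD)$?

For the patterns that fail the conjecture, the general bound of Erd\H{o}s and Hajnal \cite{EH} and Theorem~\ref{thm:main} place $\log h_2(n,H)$ between $\Omega(\sqrt{\log n})$ and $(\log n)^{0.99}$. It would be interesting to find the right exponent for $\pC$ and $\pE$, and to know whether it depends on the pattern.

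Finally, one may forbid several patterns at once, as in \cite{ASW}. Theorem~\ref{thm:neg} does not cover every family of patterns violating (iii), because different members may need different colors in the role of red. Which finite families force a two-colored clique of polynomial size?

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{prop}]
A \emph{module} is a vertex set that each outside vertex sees in a single color. In a prime pattern $H$, every module other than the whole vertex set has at most one vertex. The opening of the proof is the usual analysis of monochromatic components; see \cite{G}.

A connected graph on at least two vertices with no induced four-vertex path has a disconnected complement \cite{S}. So if a color class of $H$ were connected and spanning, then $H$ would split into two modules. Hence all three classes are disconnected.

Take a largest monochromatic component, say a red one $V_r$, and a vertex $x_r\notin V_r$. Let $V_b$ and $V_y$ be the blue and yellow components of $x_r$. Together they cover $V_r$, and by maximality neither contains it. Choose $x_b\in V_r\setminus V_b$ and $x_y\in V_r\setminus V_y$. For each color $c$, the component $V_c$ misses $x_c$ and contains the other two chosen vertices. Thus $x_bx_y$ is red, $x_rx_y$ is blue, and $x_rx_b$ is yellow. From now on the situation is symmetric under all permutations of the colors.

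The \emph{type} of another vertex $v$ is the triple of colors of $vx_r,vx_b,vx_y$. Suppose that $vx_r$ is red. Then $v\notin V_r$, so $vx_b$ and $vx_y$ are not red. They have different colors, because $x_b$ and $x_y$ lie in different blue components and in different yellow components. The type $(r,b,y)$ gives $\pC$, so $v$ has type $(r,y,b)$. By symmetry, and by listing the eight types in which no $vx_c$ has color $c$, every vertex belongs to one of five classes:
\[
M_r:(\ast,y,b),\qquad M_b:(y,\ast,r),\qquad M_y:(b,r,\ast),\qquad W^+:(b,y,r),\qquad W^-:(y,r,b).
\]
Here $\ast$ is any color, and we put $x_c$ in $M_c$.

\emph{All edges between $M_r$ and $M_b$ are yellow.} Let $u\in M_r\setminus\{x_r\}$ and $v\in M_b\setminus\{x_b\}$. If $uv$ is not yellow, then by symmetry we may assume that it is blue. The blue path $vux_yx_r$ is not induced, so $ux_r$ is blue. The yellow path $vx_rx_bu$ is not induced, so $vx_b$ is yellow. Then $(u,x_r,v,x_b,x_y)$ is a copy of $\pE$.

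\emph{All edges between $M_r$ and $W^+$ are blue.} Let $u\in M_r\setminus\{x_r\}$ and $v\in W^+$. If $uv$ is red, then $uvx_yx_b$ is an induced red path. If $uv$ is yellow, then the blue path $vx_rx_yu$ forces $ux_r$ to be blue, and $(x_r,u,v,x_b,x_y)$ is a copy of $\pE$.

\emph{One of $W^+$ and $W^-$ is empty.} For $u\in W^+$ and $v\in W^-$, the red path $ux_yx_bv$ forces $uv$ to be red. Rotating the colors preserves $W^+$ and $W^-$, and so forces $uv$ to be blue as well.

By symmetry, any two nonempty classes are joined in a single color. So the classes are modules, and each has at most one vertex. If $W^+$ and $W^-$ are empty, then $H=\pT$. Otherwise $H$ is $\pD$ or $\pD'$.
\end{proof}

\end{document}
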